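\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\step}[2]{\xrightarrow{#1\,\vdash\,#2}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\wdt}{\mathit{wd}}
\newcommand{\bl}{\mathit{bl}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ACK}{\textsc{Ackermann}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\tick}{\mathsf{tick}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\appendixname{}

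\begin{document}
\begin{frontmatter}
\title{Finite causal models for unbounded Petri nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruni, Montanari and Sammartino associate to each Petri net a minimal operational model for history preserving bisimilarity, and show that it is finite when the net is bounded. We remove the boundedness hypothesis. First, we characterize the nets whose minimal model is finite. We prove that this property is decidable, in fact \ACK-complete, and that the model can be computed whenever it is finite. Hence history preserving bisimilarity between an arbitrary net and a bounded one is decidable. The proof translates the net into a vector addition system with one counter per place, and bounds the size of the finite bisimulation quotients of such systems. Then we ask whether every net with a finite model is equivalent to a bounded net, as happens in the interleaving semantics. The answer is negative. Moreover, it is undecidable whether an equivalent bounded net exists, even for nets that have a finite model and at most two unbounded places.
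\end{abstract}

\begin{keyword}
Petri nets, history preserving bisimilarity, minimal models, vector addition systems, decidability.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A computation of a Petri net determines a partial order, which tells how its events depend on each other. \emph{History preserving bisimilarity} (hp-bisimilarity in short) \cite{RT88,BDKP91} compares nets by matching these orders one event at a time. The orders grow at each step, so the underlying transition system is infinite even for a net made of a single loop. To apply finite-state verification, one has to forget most of the past.

Bruni, Montanari and Sammartino \cite{BMS15}, building on \cite{MP97}, do this in a canonical way. They keep only the most recent causes of each token, identify bisimilar states, and obtain a \emph{minimal model}, which they also describe in terms of coalgebras and History Dependent automata. Their finiteness result says that this model is finite if the net is \emph{bounded}, i.e., it has finitely many reachable markings. Later work on nets with synchronization has the same hypothesis \cite{CG23}. Some hypothesis is needed, since hp-bisimilarity of arbitrary nets is undecidable \cite{Jan95,Esp98}.

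Boundedness, however, is a property of markings and not of behavior. We call a net \emph{causally regular} when its minimal model is finite. In this paper we recognize the causally regular nets, we construct the model for all of them, and we show that they have more behaviors than bounded nets. Table~\ref{tab} compares the results with those known for interleaving bisimilarity.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Question on an arbitrary net & Interleaving \cite{JEM99} & Causal (this paper)\\
\midrule
Is its minimal model finite? & decidable & \ACK-complete\\
Is it equivalent to a given bounded net? & decidable & \ACK-complete\\
Is it equivalent to some bounded net? & same as the first & undecidable
\end{tabular}
\caption{Finiteness questions for Petri nets.}
\label{tab}
\end{table}

\subsection{Finite models}

Sections \ref{sec:basic} and \ref{sec:back} fix notation and recall what we need about vector addition systems with states (VASSs). An unbounded net may have to remember unboundedly many events, and it may have to count tokens. In Section~\ref{sec:vass} we separate the two issues. We show that the first one is governed by two computable parameters, the \emph{width} and the \emph{backlog}. When both are finite, all but boundedly many tokens can be stripped of their causes, and the causal behavior is captured by the ordinary behavior of a VASS.

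This VASS may have a huge number of control states, but it has only one counter per place. In Section~\ref{sec:min} we bound the size of a finite bisimulation quotient by a function that is primitive recursive for each number of counters. Our main result follows (Theorem~\ref{thm:main}): causal regularity is \ACK-complete, and the minimal model is computable whenever it is finite.

\subsection{Bounded nets}

A finite transition system is itself a bounded net, so in the interleaving semantics finite behaviors and bounded nets are the same thing. One would expect a causal version of this fact, that is, a converse of the result of \cite{BMS15} up to hp-bisimilarity. In Section~\ref{sec:bounded} we refute it. From any two-counter machine we build a causally regular net that is hp-bisimilar to a bounded net exactly when the counters of the machine are bounded (Theorem~\ref{thm:undec}). So our main result cannot be obtained by first replacing the given net with a bounded one.

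All proofs not given in the text are in the appendix.

\section{Basic definitions and running example}
\label{sec:basic}

\begin{definition}[Net]
A \emph{net} $N$ consists of finite sets $S$ of places and $T$ of transitions, an initial marking $m_0$ (a finite multiset over $S$) and, for each $t\in T$, an action label $l(t)$ and two finite multisets $\pre t\neq\emptyset$ and $\post t$ over $S$. Its size $|N|$ is measured with numbers in unary.
\end{definition}
A net is \emph{ordinary} if $m_0$ is a set and all $\pre t,\post t$ are non-empty sets, as in \cite{BMS15}. Our algorithms apply to all nets, and our lower bounds hold for ordinary ones.

\begin{definition}[States and steps]
A \emph{state} $x=O\rhd c$ consists of a finite labeled poset $O$ of events and a finite multiset $c$ of \emph{tokens} $(e,s)$, where $s\in S$ and $e\in O\cup\{\bot\}$ is the \emph{producer} of the token. The initial state is $\emptyset\rhd\{\bot\}\times m_0$.

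Let $c_1\subseteq c$ have $\pre t$ as its multiset of places, let $K$ be the set of maximal events among the producers of $c_1$ other than $\bot$, and let $a=l(t)$. Then there is a \emph{step}
\[
O\rhd c\;\step{K}{e_a}\;O'\rhd (c-c_1)+\{e\}\times\post t ,
\]
where $O'$ extends $O$ with a fresh $a$-labeled event $e$, placed above $K$ and its predecessors.
\end{definition}
This is the concrete causal case graph of \cite{BMS15}, where a token carries the down-closure of its producer. We regard copies of a token as distinct individuals. A \emph{run} is a sequence of steps, together with the transitions and tokens they use; unless otherwise stated it begins at the initial state. If $e$ is a maximal event of a run $X$, no step consumes a token produced by $e$. So the step of $e$ can be moved to the end without changing the final state. It can also be deleted, and we write $X-e$ for the resulting run.

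\begin{definition}[Causal bisimilarity]
\label{def:bis}
A \emph{causal bisimulation} is a set $R$ of triples $(x,\sigma,y)$, where $\sigma$ is an isomorphism between induced labeled subposets of the posets of $x$ and $y$, such that:
\begin{itemize}
\item if $x\step{K}{e_a}x'$, then $\sigma$ is defined on $K$ and there are $y\step{\sigma(K)}{e'_a}y'$ and $\sigma'\subseteq\sigma\cup\{(e,e')\}$ with $(x',\sigma',y')\in R$;
\item symmetrically for the steps of $y$.
\end{itemize}
We write $x\sim^\sigma y$ if $(x,\sigma,y)$ is in some such $R$, and $x\approx y$ if $x\sim^\sigma y$ for some $\sigma$. Two nets are \emph{hp-bisimilar} if their initial states are related by $\approx$.
\end{definition}
The position of $e$ is determined by $K$, so $\sigma\cup\{(e,e')\}$ is always a partial isomorphism, and one may take it as $\sigma'$. Thus on initial states we get the usual notion. Triples can be composed and inverted, so $\approx$ is an equivalence.

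\begin{definition}[Live tokens and support]
A token $(e,s)$ of $x$ is \emph{live} if some run from $x$ consumes it in a step whose set $K$ contains $e$. The \emph{support} $\supp(x)$ is the subposet formed by the producers of live tokens.
\end{definition}
These events correspond to the active names of \cite{MP97}. They are exactly the events of $x$ that occur in the label of some later step. Therefore a step $x\step{K}{e_a}x'$ satisfies $K\subseteq\supp(x)$ and $\supp(x')\subseteq\supp(x)\cup\{e\}$. By matching runs we also see that, if $x\sim^\sigma y$, then $\sigma$ restricts to an isomorphism $\supp(x)\to\supp(y)$, and that the restricted triples still form a causal bisimulation.

\begin{definition}[Minimal model]
The \emph{minimal model} of $N$ has one representative $x$ for each $\approx$-class of reachable states, equipped with the poset $\supp(x)$ and with the group of its automorphisms $\sigma$ such that $x\sim^\sigma x$. Each step $x\step{K}{e_a}x'$ gives a transition labeled $K\vdash a$ to the representative $y$ of $x'$, with a \emph{history map} $\sigma\colon\supp(y)\to\supp(x')$ such that $y\sim^\sigma x'$. The net is \emph{causally regular} if there are finitely many classes.
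\end{definition}
Definition~\ref{def:bis} is the immediate causes bisimilarity of \cite{BMS15}, read on unreduced states. A state is related to its reduction by the identity on the retained events, so our classes are the states of the minimal causal case graph with symmetries of that paper.

\paragraph{\bf Running example}
Let $N_1$ have places $s,r,p$, initial marking $\{s,r\}$ and transitions
\[
\{s\}\xrightarrow{a}\{s,p\}\qquad \{r,p\}\xrightarrow{b}\{r\}\qquad \{r\}\xrightarrow{b}\{r\}.
\]
Let $N_2$ be obtained by merging $r$ and $s$ into one place with one token. Both nets are unbounded. Every reachable marking enables $a$ and $b$, so both have a one-state interleaving quotient. In $N_1$, after $n$ occurrences of $a$, all $n$ events are in the support, so $N_1$ is not causally regular. In $N_2$ only the last event is in the support, and the minimal model has three states.

\section{Background on vector addition systems}
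\label{sec:back}

A \emph{VASS} of dimension $d$ has a finite set $Q$ of control states, an initial configuration in $Q\times\Nat^d$, and finitely many labeled transitions. A transition changes the control state, subtracts a vector of $\Nat^d$ (no counter may become negative) and then adds one. The size $n\geq\max(d,2)$ of a VASS is measured in unary. We write $\sim$ for ordinary bisimilarity and $\sim_r$ for its approximant of depth $r$. A VASS is \emph{bisimulation-finite} if its reachable configurations fall into finitely many $\sim$-classes.

We allow \emph{extended} configurations, with entries in $\Nat\cup\{\omega\}$ and $\omega\pm1=\omega$. Branching is finite, so $\sim$ is the intersection of the $\sim_r$. A step subtracts at most $n$ from each counter, so the $\sim_r$-class of a configuration is unchanged when its entries are truncated at $rn$.

Let $F_0(n)=n+1$ and $F_{j+1}(n)=F_j^{n+1}(n)$. For $n\ge2$, every elementary function is bounded by some $F_j$, and a composition of $r$ functions bounded by $F_j$ is bounded by $F_{j+r}$.

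\begin{definition}[Tame bounds]
A function of a dimension $d$ and a size $n$ is \emph{tame} if it is bounded by $F_{\gamma(d)}(n)$, for some primitive recursive $\gamma$. For a net we take $d=|S|$ and $n=|N|$.
\end{definition}
Problems solvable in tame time belong to the class \ACK, for which completeness is meant under primitive recursive reductions \cite{Sch16}.

Suppose a VASS has a final state $q_f$, and possibly silent transitions. Its \emph{language} consists of the words that label the runs ending in $(q_f,\mathbf 0)$. Counters whose final value is irrelevant can be emptied by silent loops, which we leave implicit. We use two published results.

\begin{theorem}[\cite{HMW10,LS19}]
\label{thm:LS}
A finite automaton accepting the scattered subwords of the language of a VASS can be computed in tame time.
\end{theorem}
The construction is from \cite{HMW10}. The bound, at level $d+4$ of the fast-growing hierarchy, is in the section of \cite{LS19} on downward language inclusion. (Our transitions are put in the format of these papers by splitting them in two.) In particular, emptiness and finiteness of the language are decidable in tame time, and the maximal length of a word in a finite language is tame and computable in tame time.

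\begin{theorem}[\cite{CO21,Ler21}]
\label{thm:hard}
It is \ACK-hard to decide whether $(q_0,\mathbf 0)$ reaches $(q_f,\mathbf 0)$ in a VASS whose transitions change at most one counter, by one.
\end{theorem}

\section{From nets to vector addition systems}
\label{sec:vass}

Equivalent states have isomorphic supports. So a causally regular net has \emph{bounded supports}: $|\supp(x)|$ is bounded over its reachable states. We first decide this property, and then we exploit it.

\subsection{Bounded supports}

\begin{definition}[Width and backlog]
The \emph{width} $\wdt(N)$ is the supremum of the sizes of antichains in the posets of reachable states. A token $(e',s)$ \emph{supersedes} a token $(e,s)$ in the same place if $e<e'$. The \emph{backlog} $\bl(N)$ is the supremum, over reachable states $x$ and live tokens $\tau$ of $x$, of the number of tokens of $x$ that supersede $\tau$.
\end{definition}
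The size of a support concerns many events at once, each observed in a different future. The backlog concerns one event and one future, which a VASS can follow. This is enough, because a token that supersedes a live token is itself live (Lemma~\ref{lem:swap}).

\begin{proposition}
\label{prop:supp}
$N$ has bounded supports if and only if $\wdt(N)$ and $\bl(N)$ are finite. In this case supports have at most
\[
\kappa(N)=\max\{1,\;|S|\cdot\wdt(N)\cdot(\bl(N)+1)\}
\]
events. Both parameters can be computed in tame time, and they are tame when finite.
\end{proposition}

\subsection{Pebbled states}

In the rest of this section $N$ has bounded supports and $\kappa\geq\kappa(N)$. We replace event names with $\kappa+1$ pebbles. Which events deserve a pebble depends on the whole marking, so we do not fix a policy: any pebble can be moved at any step.

\begin{definition}[Pebbled states]
A \emph{pebbled state} is a pair $(x,g)$, where $g$ is a partial injection from $\{0,\dots,\kappa\}$ to the events of $x$. Initially $g$ is empty. For each step $x\step{K}{e_a}x'$ and each pebble $j$ there is a transition
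\[
(x,g)\xrightarrow{(a,\;g^{-1}(K),\;j)}(x',g[j\mapsto e]).
\]
The \emph{active} pebbles are those in $g^{-1}(\supp(x))$. We call $g$ \emph{complete} if its image contains $\supp(x)$.
\end{definition}

\begin{proposition}
\label{prop:peb}
Let $x,y$ be reachable states of nets whose supports have at most $\kappa$ events.
\begin{enumerate}[$(i)$]
\item If $x\sim^\sigma y$, the states $(x,g)$ and $(y,g')$ have the same active pebbles, and $g'=\sigma\circ g$ on them, then $(x,g)\sim(y,g')$.
\item If $(x,g)\sim(y,g')$, then they have the same active pebbles. If, in addition, $g,g'$ are complete and $\sigma=g'\circ g^{-1}\colon\supp(x)\to\supp(y)$ is an isomorphism, then $x\sim^\sigma y$.
\end{enumerate}
\end{proposition}

\subsection{Tracked tokens}

Along a run we maintain a set of \emph{tracked} tokens, initially empty. After each step we add the new tokens to the set. Then we remove, simultaneously, all tokens superseded by more than $\bl(N)$ tracked ones.

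A removed token is not live, by definition of backlog, and it cannot become live later. So all live tokens are tracked, and the set $K$ of a step consists of the maximal producers of the \emph{tracked} tokens it consumes. Moreover, the producers of the tracked tokens in one place contain no chain of $\bl(N)+2$ events, so they form at most $\bl(N)+1$ antichains. Hence tracked tokens have at most $\kappa$ producers.

\begin{definition}[Causal VASS]
The VASS $V_\kappa(N)$ has one counter for each place, holding the number of its untracked tokens. A control state is, up to isomorphism, a labeled poset with at most $\kappa$ events, with at most $|N|$ tracked tokens for each event, and with the pebbles lying on these events.

A transition chooses $t\in T$, some tracked tokens whose places form a part of $\pre t$, and a pebble. It subtracts the rest of $\pre t$ from the counters, and computes the label and the new tracked set as above. Tokens removed from the set are added to the counters, and events left without tracked tokens are forgotten. Transitions that would exceed the bound $\kappa$ are omitted.
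\end{definition}
By the previous discussion, omitted transitions are never enabled in reachable configurations, and pebbles on forgotten events never occur in a label until they are moved. So a reachable pebbled state and the configuration computed along its run have the same labeled transitions, and they are bisimilar. The size of $V_\kappa(N)$ is elementary in $\kappa+|N|$.

\begin{example}
In the running example $\wdt(N_1)=2$ and $\bl(N_1)=\infty$, while $\wdt(N_2)=1$ and $\bl(N_2)=0$. The VASS of $N_2$ tracks at most one token in $p$, and counts the others.
\end{example}

\begin{theorem}
\label{thm:char}
A net $N$ is causally regular if and only if $\wdt(N)$ and $\bl(N)$ are finite and $V_\kappa(N)$ is bisimulation-finite, for one (equivalently, every) $\kappa\ge\kappa(N)$.
\end{theorem}

\section{From vector addition systems to minimal models}
\label{sec:min}

Jan\v car and Esparza proved that bisimulation-finiteness is decidable \cite{JE96,JEM99}, by combining two semidecision procedures. We need a quantitative version of their result.

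\begin{theorem}
\label{thm:quot}
A bisimulation-finite VASS has a tame number of reachable $\sim$-classes. In tame time one can decide whether a VASS is bisimulation-finite and, if so, compute its quotient.
\end{theorem}
As in \cite{JE96}, we compare configurations with their limits, which have fewer counters. Theorem~\ref{thm:LS} tells how close to a limit a reachable configuration must be in order to be bisimilar to it.

We can now state the main result.

\begin{theorem}
\label{thm:main}
Causal regularity of nets is decidable and \ACK-complete. The minimal model of a causally regular net can be computed in tame time, hence in primitive recursive time for each fixed number of places.
\end{theorem}

\begin{corollary}
\label{cor:main}
The following problems are \ACK-complete:
\begin{enumerate}[$(i)$]
\item hp-bisimilarity between an arbitrary net and a causally regular (or a bounded) net;
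\item bisimulation-finiteness of VASSs, and of nets under the interleaving semantics.
\end{enumerate}
\end{corollary}

\section{From minimal models to bounded nets}
\label{sec:bounded}

A \emph{two-counter machine} $C$ has finitely many locations and instructions $(\ell,\mathit{op},\ell')$, where $\mathit{op}$ is $\mathsf{inc}_j$, $\mathsf{dec}_j$ or $\mathsf{zero}_j$, for $j=1,2$. An instruction with $\mathsf{dec}_j$ is executable only if counter $j$ is positive, and one with $\mathsf{zero}_j$ only if it is zero. The machine starts in a given location with both counters zero. It is \emph{bounded} if it has finitely many reachable configurations. This property is $\Sigma^0_1$-complete, because such machines can simulate a Turing machine that counts its own steps \cite{Min67}.

\begin{theorem}
\label{thm:undec}
From $C$ one can construct an ordinary net $N_C$, where all places but two hold at most one token, such that:
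\begin{enumerate}[$(i)$]
\item $N_C$ is causally regular;
\item $N_C$ is hp-bisimilar to some bounded net if and only if $C$ is bounded.
\end{enumerate}
\end{theorem}

\begin{corollary}
Some causally regular nets are not hp-bisimilar to any bounded net. The existence of an hp-bisimilar bounded net is $\Sigma^0_1$-complete, even for causally regular ordinary nets with at most two unbounded places.
\end{corollary}
For the first claim take a machine that increments a counter forever. For membership in $\Sigma^0_1$, enumerate the bounded nets and apply Corollary~\ref{cor:main}.

The idea of the construction is the following. The net shows small counter values, but it also has \emph{fake} moves that imitate them, and this makes all large values equivalent. There are two observers, each moving once. Fake moves can be detected until both have moved, and counter values can be seen only afterwards. A bisimulation goes forward only, so it cannot certify that a value is authentic. But the runs of any net are closed under deletion of maximal events. Deleting either observer gives the missing certificate, and forces every equivalent net to count.

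\subsection{Agents and moves}

The net $N_C$ has seven \emph{agents}: a controller $M$, four workers $W_{j,b}$ ($j\in\{1,2\}$, $b\in\{0,1\}$) and two observers $B_1,B_2$. The controller and the workers are called \emph{players}. Each agent is one token, with one place for each of its finitely many local states. There are also places $p_1,p_2$ and $z_{j,b}$. Among these, $p_1,p_2,z_{1,0},z_{2,0}$ initially hold one token. We write $|p_j|$ for the number of tokens in $p_j$.

Let $\Col=\{0,1,2,3\}^2\cup\{\top,\star\}$ be the set of \emph{colors}, and $\Low=\{0,1,2\}^2$. Fix any abelian group structure on the finite set $G=\Col\times\{0,1,2\}$. A \emph{table} is a function $\{0,1\}^7\to G$. The local state of agent $i$ consists of:
\begin{itemize}
\item the label $a_i$ of its last move, or the mark \emph{idle} if it has never moved;
\item the parity $\pi_i$ of the number of its moves;
\item a \emph{status} $\st_i\in\{0,1,2\}$ and a \emph{lazy bit}, both initially $0$;
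\item two tables $f_i$ and $f_i^-$, initially zero.
\end{itemize}
The workers $W_{j,b}$ with $b=\pi_M$ are \emph{old}, the other two are \emph{young}. Moves are as follows.
\begin{description}
\item[Controller:] a move is labeled by an instruction leaving the current location, namely the target of $a_M$, or the initial location if $M$ is idle. Let $b=\pi_M$. For $j=1,2$, the move requires $W_{j,b}$ to be idle, consumes and returns its token, consumes $z_{j,b}$ and produces $z_{j,1-b}$. Thus old and young workers exchange roles.
\item[Workers:] $W_{j,b}$ can always move, with label $\mathsf w_{j,b}$. Each of its moves has a second version, which also consumes $z_{j,b}$.
\item[Observers:] $B_k$ can move only when it is idle, with label $\beta_k$.
\end{description}
The \emph{effect} $\delta(a)$ of a label is the unit vector $\unit_j$ for $\mathsf{inc}_j$ instructions, $-\unit_j$ for $\mathsf{dec}_j$ instructions and for $\mathsf w_{j,b}$, and zero otherwise. Moves come in three kinds:
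\begin{itemize}
\item a \emph{proper} move adds $\delta(a)$ to $(|p_1|,|p_2|)$, by producing or consuming a token if $\delta(a)\ne0$;
\item a \emph{lazy} move, available to players only, sets the lazy bit and does not touch $p_1,p_2$;
\item a \emph{fake} move touches neither $p_1,p_2$ nor the lazy bit.
\end{itemize}
Every move of $i$ records its label, flips $\pi_i$, copies $f_i$ into $f_i^-$ and chooses an arbitrary new table $f_i$. If $\st_i=0$, it becomes $1$ when the move is fake and stays $0$ otherwise. If $\st_i\neq0$, it becomes $2$.

\subsection{Views}

A triple $(\chi,a,\chi')$ of two colors and a label is \emph{legal} if $\chi'\neq\star$ and
\[
\chi=\star\quad\text{or}\quad\chi'\notin\Low\quad\text{or}\quad\chi=\chi'-\delta(a).
\]
A color $\chi$ is \emph{guarded for $a$}, in a given marking, if $\chi\in\Low$ and:
\begin{itemize}
\item if $\delta(a)=-\unit_j$, then $\chi(j)\geq1$;
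\item if $a$ is a $\mathsf{zero}_j$ instruction, then $\chi(j)=1$ and $W_{j,0},W_{j,1}$ are idle.
\end{itemize}
Let $D$ be the sum of the statuses of the players, and let
\[
Z=\{k\in\{1,2\}\mid D\geq1\text{ or }\st_{B_k}=1\}.
\]
A marking is \emph{genuine} if all statuses are $0$, i.e., $Z=\emptyset$. It is \emph{observed} if both observers have moved. Its \emph{true color} is $(|p_1|,|p_2|)$ if both numbers are at most $3$ and no lazy bit is set, and $\top$ otherwise.

\begin{definition}[View]
\label{def:view}
The \emph{view} of a marking that is not observed is the vector of the seven statuses. The view of an observed marking is a pair made of a \emph{color} and an \emph{alarm} in $\{0,1,2\}$. If the marking is genuine, they are the true color and $0$.

Otherwise, let $\pi$ be the vector of parities and $(\chi,k)=\sum_i f_i(\pi)$. The color is $\chi$. For a non-idle player $i$, the \emph{previous color} $\chi_i$ is the true color if $\st_i=1$ and all other statuses are $0$. In the other cases it is the first component of
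\[
f_i^-(\pi^i)+\sum_{i'\neq i}f_{i'}(\pi^i),
\]
where $\pi^i$ is $\pi$ with bit $i$ flipped. The marking is \emph{suspicious} if one of the following holds:
\begin{enumerate}[(S1)]
\item $\chi=\star$, or all players are idle;
\item $(\chi_i,a_i,\chi)$ is not legal, for some non-idle player $i$;
\item $D=\st_i=1$ for some player $i$, and $\chi$ is guarded for $a_i$.
\end{enumerate}
The alarm is $k$ if $k\in Z$. If $k\notin Z$, it is $\min Z$ when the marking is suspicious, and $0$ when it is not.
\end{definition}

\subsection{Tests}

The view is a function $\mathit{view}(q,u)$ of the tuple $q$ of local states and of the vector $u=(\min(|p_j|,4))_{j=1,2}$. We complete $N_C$ with transitions that reveal the view and nothing else.

A \emph{test} is a transition labeled by a view. It consumes the seven agent tokens and starts a \emph{routine}, that is one token moving forward on a finite grid of places, with label $\tick_j$ in direction $j$. There are two families of tests.
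\begin{itemize}
\item For each $q$ and $v\in\{0,\dots,4\}^2$, a test from $q$ labeled $\mathit{view}(q,v)$. In direction $j$ its grid has $4-v(j)$ free ticks, followed by four ticks that each consume a token of $p_j$. So the routine offers exactly $4-v(j)+u(j)$ ticks in direction $j$.
\item For each $q$, each view $V$ and each $(n_1,n_2)\in\{0,\dots,8\}^2\setminus\{(4,4)\}$, a test from $q$ labeled $V$, whose routine offers $n_j$ free ticks in direction $j$.
\end{itemize}
Hence every offer other than $(4,4)$ is always available under every label $V$, and the offer $(4,4)$ is available under $V$ exactly when $V$ is the current view.

When $C$ is bounded we also consider a net $N_C^\flat$, with the same views. It differs from $N_C$ only in the controller. As long as all its moves have been proper, the controller stores the current configuration of $C$, and it has proper moves only for executable instructions. After one lazy or fake move it has no more proper moves. This net is bounded, since $|p_j|$ exceeds the largest value of counter $j$ by at most one.

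\section{Conclusions}

We have determined the exact scope of the minimal causal models of \cite{BMS15} as finite-state representations of nets. They can be computed for every net for which they are finite, and these nets can be recognized, with optimal complexity. We have also shown that such models are more expressive than bounded nets, even among the behaviors of Petri nets.

\subsection{Related work}

Decidability of hp-bisimilarity was proved for safe nets by Vogler \cite{Vog91}, and its complexity was settled by Jategaonkar and Meyer \cite{JM96}. Bounded nets are treated in \cite{MP97,BMS15,CG23}. For basic parallel processes, which are unbounded but have no synchronization, hp-bisimilarity is decidable as well \cite{FJLS10}. Corollary~\ref{cor:main} puts no restriction on one of the two nets.

The interleaving counterparts of our decidability results are due to Jan\v car, Esparza and Moller \cite{JM95,JE96,JEM99}. From them we take Lemma~\ref{lem:JM} and the induction on limit configurations. They do not treat causality, and the net $N_1$ shows that their notion of finiteness differs from ours. We know of no earlier complexity upper bound for Corollary~\ref{cor:main}(ii). Separating small and large counters by thresholds goes back to Rackoff \cite{Rac78}. Bounding the size of a finite quotient before searching for it is also the plan followed by G\"oller and Parys for pushdown systems \cite{GP26}. Pebbles are borrowed from the games of finite model theory.

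Chalopin and Chepoi \cite{CC20} exhibit a regular event structure that is not the unfolding of a finite safe net. Their result is up to isomorphism, whereas Theorem~\ref{thm:undec} is up to hp-bisimilarity and starts from a net. Deleting past events is the source of the undecidability of \emph{hereditary} hp-bisimilarity \cite{JNS03}. In our proof the equivalence has no backward moves, and deletion is applied to the runs of the unknown bounded net.

\subsection{Future work}

We have not determined the exact complexity for a fixed number of places, nor whether the undecidability in Section~\ref{sec:bounded} persists with one unbounded place. It would also be useful to find structural classes of nets where causal regularity does imply equivalence to a bounded net.

\appendix

\section{Proofs}

The auxiliary facts come first. The statements of the paper are then proved in order of appearance.

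\subsection{Additional lemmata}

\begin{lemma}
\label{lem:swap}
If a token $\tau'=(e',s)$ of $x$ supersedes a live token $\tau=(e,s)$, then $\tau'$ is live.
\end{lemma}
\begin{proof}
Take a run from $x$ whose last step consumes $\tau$ and has $e\in K$. Exchange $\tau$ and $\tau'$ throughout. We get another run, whose last step consumes $\tau'$. Suppose that this step also consumes a token $\rho$ with producer $f>e'$.

If $\rho$ is a token of $x$, let $\rho_0=\rho$. Otherwise $f$ is new, and there is a sequence of new events ending in $f$, each consuming a token of the previous one, the first of which consumes a token $\rho_0$ of $x$ with producer $\geq e'$. In both cases $\rho_0\neq\tau$, since $e<e'$. Also $\rho_0\neq\tau'$: in the first case their producers differ, and in the second one $\rho_0$ is consumed before the last step. So none of these consumptions is affected by the exchange. Then in the original run the last step consumes $\rho$ and $f>e$, against $e\in K$. Hence $e'$ is maximal in the last step of the new run.
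\end{proof}

\begin{lemma}[\cite{JM95,JEM99}]
\label{lem:JM}
Let $A$ be a transition system with at most $r$ states. If $u\sim_r y$ for a state $y$ of $A$, and every configuration reachable from $u$ is $\sim_r$-related to some state of $A$, then $u\sim y$.
\end{lemma}
\begin{proof}
On $A$ the relations $\sim_{r-1}$ and $\sim_r$ coincide. So, if $u'$ is reachable from $u$ and $y'$ is in $A$, then $u'\sim_{r-1}y'$ implies $u'\sim_r y'$. Thus the pairs with $u'\sim_r y'$ form a bisimulation.
\end{proof}

The next three lemmata hold for both $N_C$ and $N_C^\flat$, in states reached without tests. By the events of an agent we mean its own moves. A move is \emph{plain} if its set $K$ consists of the producer of the mover's token (it is empty if this is $\bot$). A move of a worker is \emph{linked} if $K$ consists of the maximal events among the producers of its token and of the token of $M$. The two patterns may coincide.

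\begin{lemma}
\label{lem:causes}
\hfill
\begin{enumerate}[$(i)$]
\item The events of each agent form a chain. Only events of the same worker lie above an event of a worker. Events of observers are incomparable with all others.
\item Every move is plain or linked.
\item Every lazy or fake move of $W_{j,b}$ can be performed with either pattern, without changing the resulting local states and view. The same holds for proper moves if $|p_j|\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_1,\dots,m_n$ be the events of $M$. The tokens in $p_j$ and $z_{j,b}$, and those of idle workers, are initial or produced by these events. This gives (i), and shows that the controller and the observers make only plain moves.

The token of a young worker has producer $\geq m_n$, and that of an old worker has producer $\geq m_{n-1}$, whenever these events exist. So only a token produced by $m_n$ can add a cause, which proves (ii). There is at most one such token in $p_j$, so it can be avoided when $|p_j|\ge2$. Finally, if the two patterns differ, then the worker is old and has not consumed the token that $m_n$ put in $z_{j,b}$. Consuming it gives a linked move.
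\end{proof}

We will use two facts about a move of agent $i$ whose target is observed and not genuine.
\begin{enumerate}[(T1)]
\item In the target, the new table $f_i$ is evaluated at the distinct points $\pi$ and $\pi^{i'}$, for $i'\neq i$. So, by choosing it, we can prescribe at once the pair $(\chi,k)$ and all the previous colors $\chi_{i'}$, $i'\ne i$, that are defined by tables.
\item If $i$ is a player, then $\chi_i$ in the target is the color of the source. Indeed, if the source is genuine, then the move is fake, it preserves the true color, and $\st_i=1$ is the only non-zero status. If the source is not genuine, then $\chi_i$ is defined by tables, and the sum is the one that gave the color of the source.
\end{enumerate}

\begin{lemma}
\label{lem:obs}
Suppose $B_k$ is idle and the other observer is not. The views after a move of $B_k$ are exactly the elements of
\[
\bigl(\Col\times(Z\cup\{k\})\bigr)\;\cup\;\bigl(\Gamma\times\{0\}\bigr).
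\]
Here, if some player is not idle, $\Gamma$ is the set of colors $\chi\neq\star$ for which (S3) fails. If all players are idle, $\Gamma=\{(1,1)\}$ when $Z=\emptyset$, and $\Gamma=\emptyset$ otherwise.
\end{lemma}
\begin{proof}
A proper move preserves $Z$ and a fake one adds $k$ to it. So non-zero alarms are in $Z\cup\{k\}$, and by (T1) fake moves produce each of them with every color.

Suppose the alarm is $0$. If the target is genuine, then $Z=\emptyset$, $D=0$, and the color is the true one, which is $(1,1)$ if all players are idle. Otherwise the target is not suspicious. In both cases the color is in $\Gamma$. Conversely, let $\chi\in\Gamma$. If all players are idle, use a proper move. If not, use a fake move, and prescribe $(\chi,0)$ and $\star$ for all previous colors.
\end{proof}

\begin{lemma}
\label{lem:play}
Consider an observed state with color $\chi$, in which player $i$ has a move labeled $a$. Fix a pattern (plain, if $i=M$). The views after the $a$-moves with this pattern are exactly the elements of
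\[
\bigl(\Col\times\{1,2\}\bigr)\;\cup\;\{(\chi',0)\mid(\chi,a,\chi')\text{ is legal}\}.
\]
\end{lemma}
\begin{proof}
Suppose a move leads to the view $(\chi',0)$. If the target is not genuine, then it is not suspicious, and the triple is legal by (T2). If it is genuine, so is the source, and $\chi'\ne\star$. If moreover $\chi'\in\Low$, then no lazy bit is set, the move is proper, and the source has $(|p_1|,|p_2|)=\chi'-\delta(a)\leq(3,3)$. So $\chi=\chi'-\delta(a)$.

For the converse, patterns are provided by Lemma~\ref{lem:causes}(iii). A fake move gives $Z=\{1,2\}$, so it produces all views with a non-zero alarm, by (T1). Now let $(\chi,a,\chi')$ be legal. There are three cases.
\begin{itemize}
\item \emph{The source is not genuine.} Use a lazy move if $D=0$ and a fake move otherwise. The target is not genuine, it has $D\neq1$, and all its previous colors are defined by tables. Prescribe $(\chi',0)$, and $\chi_{i'}=\star$ for $i'\neq i$. By (T2) the target is not suspicious.
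\item \emph{The source is genuine and $\chi'$ is not guarded for $a$.} Use a fake move with the same prescription. The target has $D=\st_i=1$, but (S3) fails.
\item \emph{The source is genuine and $\chi'$ is guarded for $a$.} Then $\chi'\in\Low$ and $\chi\neq\star$, so $\chi=\chi'-\delta(a)$. Hence all moves so far were proper and $\chi=(|p_1|,|p_2|)$. If $\delta(a)=-\unit_j$, then $|p_j|\geq2$. So a proper move is possible in $N_C$, and it gives $(\chi',0)$.

It is also possible in $N_C^\flat$. In fact, let $v_j$ be the stored value of counter $j$. Then $|p_j|$ is $1+v_j$ minus the number of moves of $W_{j,0}$ and $W_{j,1}$. For a $\mathsf{dec}_j$ instruction, $|p_j|\geq2$ gives $v_j\geq1$. For a $\mathsf{zero}_j$ instruction, $|p_j|=1$ and both workers are idle, so $v_j=0$.\qedhere
\end{itemize}
\end{proof}

Now let $N'$ be any net hp-bisimilar to $N_C$, and let $X$ be a run of $N'$ without test labels. It is matched by a run of $N_C$ with the same labeled poset, through bisimilar states. So Lemma~\ref{lem:causes}(i) holds for $X$, and the notions that depend only on the labeled poset (idle, old, plain, guarded) make sense for it.

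Define the view of $X$ as the unique $V$ such that some $V$-labeled firing leads to a marking that offers exactly $(4,4)$ ticks. It equals the view of any matching state of $N_C$, and \emph{it depends only on the final marking of $X$}. Steps are matched in both directions, so Lemmata \ref{lem:obs} and \ref{lem:play} and the rule for statuses hold for the steps of $N'$. In particular they apply to the step from $X-e$ to $X$, for every maximal event $e$.

We call $X$ \emph{clean} if it contains both observer events, written $\beta_1,\beta_2$, and both $X-\beta_1$ and $X-\beta_2$ have the zero vector as their view. We write $\chi(X)$ for its color.

\begin{lemma}
\label{lem:clean}
\hfill
\begin{enumerate}[$(i)$]
\item A clean run has alarm $0$, and its color is not $\star$.
\item There is a clean run without player events. Every such run has color $(1,1)$.
\item Let $X$ be clean, with $\chi(X)\in\Low$, and let $e$ be a maximal player event with label $a$. Then $X-e$ is clean and has color $\chi(X)-\delta(a)$.
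\item Let $X$ be clean and let $a$ be a player label enabled after $X$. If $\chi(X)+\delta(a)$ is defined and guarded for $a$, then some plain $a$-step extends $X$ to a clean run with this color.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:obs}, applied to $X-\beta_k$, the alarm is in $\{0,k\}$. This holds for $k=1,2$, so the alarm is $0$ and the color is in $\Gamma$.

(ii) Take a $\beta_1$-step with zero view, followed by a $\beta_2$-step with view $((1,1),0)$, and call the run $X$. Lemma~\ref{lem:obs}, applied to $X-\beta_1$, gives $\Gamma\neq\emptyset$ and so $Z=\emptyset$. Thus $X$ is clean. The second claim follows from (i) and the same lemma.

(iii) Statuses never decrease, so $X-e-\beta_k$ has zero view for $k=1,2$. By (i) and Lemma~\ref{lem:play}, the triple $(\chi(X-e),a,\chi(X))$ is legal and its first component is not $\star$.

(iv) Let $\chi'=\chi(X)+\delta(a)$. By Lemma~\ref{lem:play}, a plain $a$-step leads to a run $X'$ with view $(\chi',0)$. The run $X'-\beta_k$ extends $X-\beta_k$ by one move of a player $i$. So its view is either zero, or has $\st_i=1$ as its only non-zero entry. In the second case (S3) holds for $\chi'$, so $\chi'\notin\Gamma$, and the step from $X'-\beta_k$ to $X'$ contradicts Lemma~\ref{lem:obs}.
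\end{proof}

\subsection{Main proofs}

\begin{proof}[Proof of Proposition~\ref{prop:supp}]
Suppose supports have at most $k$ events. Then a reachable state has at most $k|N|$ live tokens, and $\bl(N)\leq k|N|$ by Lemma~\ref{lem:swap}. Given an antichain $A$ in a run, delete maximal events until only those strictly below some element of $A$ remain. In the resulting state all events of $A$ can occur, using pairwise disjoint sets of tokens. Each of these sets contains an initial token or a live one. So $\wdt(N)\leq|m_0|+k|N|$.

Conversely, the producers of the live tokens in one place contain no chain of $\bl(N)+2$ events. So they form at most $\bl(N)+1$ antichains, which gives the bound $\kappa(N)$.

To compute the parameters, we describe two VASSs over one letter, of dimension at most $3|S|+1$ and of size elementary in $|N|$. In each one the supremum of the lengths of words is the parameter (with $\sup\emptyset=0$). The claim then follows from Theorem~\ref{thm:LS}.

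For the width, simulate $N$ silently. Then repeatedly subtract some $\pre t$, emitting a letter each time. By the argument above, an antichain gives a word of the same size. Conversely, transitions fired on disjoint tokens of one state give an antichain.

For the backlog, use three counters for each place, for white, gray and black tokens. Simulate $N$ silently with white tokens. At some step $e$, set aside one of its output tokens $\tau$, remember its place $s$, and make the other outputs gray. From then on a step may consume tokens of any colors. Its outputs are black if some input is gray or black, and white otherwise. So a token is black exactly when its producer is $>e$.

At one moment, move some black tokens from $s$ to an auxiliary counter, emitting a letter for each, and then move them back silently. The auxiliary counter is not used again, so all of them must return. Resume the simulation, and finish with a step that consumes $\tau$ and no black token. Such a step witnesses precisely that $\tau$ was live at the chosen moment, and the counted tokens supersede $\tau$.
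\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peb}]
(i) We show that the pairs satisfying the hypothesis form a bisimulation. Match $x\step{K}{e_a}x'$ with $y\step{\sigma(K)}{e'_a}y'$, where $x'\sim^{\sigma'}y'$, and move the same pebble $j$. Since $K\subseteq\supp(x)$, the two labels are equal. The map $\sigma'\subseteq\sigma\cup\{(e,e')\}$ sends $\supp(x')$ onto $\supp(y')$. So $j$ is active on both sides or on neither. If a pebble $i\neq j$ is active in $x'$, then it was active in $x$, and $g'(i)=\sigma'(g(i))\in\supp(y')$. The same holds symmetrically, so the hypothesis is preserved.

(ii) A pebble is active if and only if, along some path, it occurs in the second component of a label without having been moved at an earlier step. (There are at least two pebbles, so one can always avoid moving it.) This property is invariant under $\sim$.

We show that the triples $(x,\sigma,y)$ arising as in the statement form a causal bisimulation. Given $x\step{K}{e_a}x'$, move a pebble that is not active; there is one because $|\supp(x)|\leq\kappa$. The answer is a step $y\step{K'}{e'_a}y'$ with $g'^{-1}(K')=g^{-1}(K)$. By completeness $K'=\sigma(K)$. The new pebblings are complete, and the new bijection between supports is a restriction of $\sigma\cup\{(e,e')\}$, hence an isomorphism. Steps of $y$ are treated in the same way.
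\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Proposition~\ref{prop:supp} we may assume that $N$ has bounded supports. The reachable configurations of $V_\kappa(N)$ and the reachable pebbled states have the same $\sim$-classes.

Let $N$ be causally regular and let $(x,g)$ be reachable. Choose $\sigma$ with $x\sim^\sigma y$, where $y$ is the representative of $x$. By Proposition~\ref{prop:peb}(i), the class of $(x,g)$ is determined by $y$ and by a partial map from pebbles to $\supp(y)$. So there are finitely many classes.

Conversely, each reachable $x$ has a reachable complete pebbling $g$, obtained by never moving an active pebble. By Proposition~\ref{prop:peb}(ii), the $\approx$-class of $x$ is determined by the $\sim$-class of $(x,g)$ and by the labeled order induced on the active pebbles. Thus the number of $\approx$-classes is at most the number of $\sim$-classes times a factor elementary in $\kappa+|N|$.
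\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
We construct by induction an increasing primitive recursive $\gamma$ such that the number of classes is at most $F_{\gamma(d)}(n)$. For $d=0$ there are at most $n$ classes. Let $d>0$, and let $R$ be the set of reachable configurations of a bisimulation-finite VASS.

Say that $u\in R$ is \emph{$i$-close} to an extended configuration $\bar u$ if they agree on the control state and on the finite entries of $\bar u$, and the other entries of $u$ are at least $i$. Call $\bar u$ a \emph{limit} if it has $i$-close configurations for all $i$.

\emph{Step 1: a limit is bisimilar to all sufficiently close configurations.} Since there are finitely many classes, $\sim$ coincides with some $\sim_m$ on $R$. All configurations that are $mn$-close to $\bar u$ are $\sim_m$-related to it, so they lie in one $\sim$-class. For every $m'$, this class has a member that is $\sim_{m'}$-related to $\bar u$. So its members are bisimilar to $\bar u$.

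\emph{Step 2: a bound on ``sufficiently close''.} Let $b\geq n$, and let $\bar u$ have at least one $\omega$ and all finite entries $\leq b$. We find $B(b)>b$, depending only on $b$ and $d$, such that every $u\in R$ that is $B(b)$-close to $\bar u$ is bisimilar to it. Put $r=F_{\gamma(d-1)}(2b^2)$.

Suppose $\bar u$ is a limit. Starting from $\bar u$ and dropping its $\omega$-entries, we get a VASS of smaller dimension and of size at most $n+db\leq2b^2$. It is bisimulation-finite by Step 1, so its quotient $A$ has at most $r$ states. Let $\mathit{Bad}$ be the set of configurations that are not $\sim_r$-related to any state of $A$. If $\bar u$ is not a limit, let $\mathit{Bad}$ be the set of all configurations. In both cases the set
\[
I=\{i\mid\text{some $u\in R$ is $i$-close to $\bar u$ and can reach $\mathit{Bad}$}\}
\]
is finite: in the first case by Step 1, in the second one by definition.

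Now $I$ is the set of word lengths of the following VASS, which is silent except where stated.
\begin{enumerate}
\item Simulate the given VASS, and stop in the control state of $\bar u$.
\item For each finite entry $\bar u(j)$, subtract it from counter $j$ and never use that counter again. Continue with a new counter set to $\bar u(j)$. As all counters are zero at the end, this tests equality.
\item Repeatedly decrement all the counters where $\bar u$ is $\omega$, increment an auxiliary counter, and emit a letter. Then undo these updates silently, and never use the auxiliary counter again.
\item Resume the simulation, and finally test membership in $\mathit{Bad}$. This depends only on the control state and on the truncation at $rn$. So it suffices to guess the truncation, subtract it, and empty the counters where it equals $rn$.
\end{enumerate}
This VASS has dimension at most $2d+1$ and size elementary in $r$. Theorem~\ref{thm:LS} bounds the elements of $I$ in terms of $d$ and $r$. Take $B(b)$ larger than this bound and than $rb$. If $u$ is $B(b)$-close to $\bar u$, then it cannot reach $\mathit{Bad}$. So $\bar u$ is a limit, $u\sim_r\bar u$, and $u\sim\bar u$ by Lemma~\ref{lem:JM}.

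\emph{Step 3: counting.} Let $b_0=n$ and $b_{i+1}=B(b_i)$. Given $u\in R$, one of the $d+1$ intervals $(b_i,b_{i+1}]$, for $0\leq i\leq d$, contains no entry of $u$. Replace the entries above $b_{i+1}$, if any, with $\omega$. By Step 2 the result is bisimilar to $u$. So there are at most $n(b_d+2)^d$ classes.

This number is bounded by a composition of $O(d)$ functions. Each of them is a fixed elementary function, or $F_{\gamma(d-1)}$, or the bound $F_{\gamma_0(2d+1)}$ of Theorem~\ref{thm:LS}. Hence we can take $\gamma(d)=\gamma(d-1)+\gamma_0(2d+1)+\lambda d$, for a constant $\lambda$.

\emph{The algorithm.} Let now $r=F_{\gamma(d)}(n)$. If the VASS is bisimulation-finite, it has at most $r$ classes, so $\sim_r$ and $\sim_{r+1}$ coincide on $R$. Conversely, if they coincide on $R$, they form a bisimulation with finitely many classes. Both relations depend only on truncations at $(r+1)n$. The truncations of members of $R$ are found by emptiness tests, as in item 4 above. So the condition can be checked in tame time. When it holds, the states of the quotient are the $\sim_r$-classes of these truncations, and the transitions are read from their successors.
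\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\wdt(N)$ and $\bl(N)$. If they are finite, build $V_{\kappa(N)}(N)$, which has dimension $|S|$ and tame size, and apply Theorem~\ref{thm:quot}. By Theorem~\ref{thm:char} this decides causal regularity in tame time.

Suppose the answer is positive. By the proof of Theorem~\ref{thm:char}, the number of $\approx$-classes is tame. Active pebbles can be read from the finite quotient, as in the proof of Proposition~\ref{prop:peb}(ii). So along any run we can compute a complete pebbling and the support.

Given reachable complete $(x,g)$, $(y,g')$ and an isomorphism $\sigma\colon\supp(x)\to\supp(y)$, rename the pebbles in the run of $y$ so that $g'=\sigma\circ g$ on the active ones. By Proposition~\ref{prop:peb}, $x\sim^\sigma y$ if and only if $(x,g)\sim(y,g')$, which we can decide. Now explore the states breadth-first, keeping one for each class. This gives the representatives, their groups and the history maps. The runs involved are no longer than the number of classes, so the time is tame.

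For hardness, take a VASS as in Theorem~\ref{thm:hard}. Regard it as an ordinary net, with one place for each control state and each counter. Add a place $y$ and control places $q_-,q_e,q_\infty$, and mark only $q_-$. Add a loop on each control place except $q_e$, and the transitions
\[
\{q_-\}\to\{q_-,y\}\qquad\{q_-\}\to\{q_0\}\qquad\{q_f\}\to\{q_e\}\qquad\{q_e,y\}\to\{q_e\}\qquad\{q_e,s\}\to\{q_\infty\},
\]
the last one for each counter $s$ of the VASS. Give all transitions the same label. There is a single control token, so each event after the first has the previous one as its only maximal cause.

If $(q_f,\mathbf 0)$ is not reachable, the net has no deadlock. It is then hp-bisimilar to a one-place loop, and causally regular. Otherwise, for every $i$ it reaches the marking with $q_e$ and $i$ tokens in $y$, from which exactly $i$ steps are possible, so it is not causally regular. As \ACK{} is closed under complement, hardness follows.
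\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The previous reduction gives all the lower bounds, and Theorem~\ref{thm:quot} gives the upper bound in (ii). For (i), first test whether the arbitrary net is causally regular. This is necessary, because each of its reachable states must be $\approx$-related to one of the other net. If so, take $\kappa$ suitable for both nets and compare the finite quotients of their VASSs. By Proposition~\ref{prop:peb}, applied to the empty pebblings, this decides hp-bisimilarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
\emph{Part (i), and part (ii) for bounded $C$.} Consider a state of $N_C$ or $N_C^\flat$ reached without tests. Its \emph{skeleton} is the labeled poset of the producers of the agent tokens, together with the indication of the producer of each. Its \emph{profile} consists of the isomorphism type of the skeleton, the last labels (or idle marks) of the agents, $\pi_M$, and the view. There are finitely many profiles. We claim that states with the same profile are bisimilar, under the isomorphism between their skeletons.

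The labels of the available moves depend only on the profile. By Lemma~\ref{lem:causes}, the label and the pattern of a move determine its set $K$ inside the skeleton, as well as the new skeleton, last labels and $\pi_M$. For each label and pattern, the set of possible new views also depends only on the profile:
\begin{itemize}
\item if the target is not observed, the new statuses depend only on whether the move is fake, and both options are available (for players, use lazy moves and Lemma~\ref{lem:causes}(iii));
\item if the second observer moves, this is Lemma~\ref{lem:obs};
\item if the source is observed, this is Lemma~\ref{lem:play}.
\end{itemize}
The set $K$ of a test consists of the maximal events of the skeleton, and the available pairs of a label and an offer depend only on the view. A test lies above all earlier events, so each tick has the preceding event as its only maximal cause. After a test, the class of a state is therefore determined by the last label and by the numbers of remaining ticks.

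This proves the claim and (i). If $C$ is bounded, then the initial states of $N_C$ and of the bounded net $N_C^\flat$ have the same profile, so these nets are hp-bisimilar.

\emph{Part (ii) for unbounded $C$.} Suppose that a bounded net $N'$ is hp-bisimilar to $N_C$. For a clean run $X$ of $N'$ with color in $\Low$, define its \emph{defect} as
\[
\Delta(X)=(1,1)+\sum_{e_a\in X}\delta(a)-\chi(X).
\]
Below, \emph{deleting} and \emph{adding} an event always mean applying Lemma~\ref{lem:clean}(iii) and (iv). Both operations preserve cleanness and the defect.

\emph{Step 1: $N'$ simulates $C$.} We show by induction that, for each computation of $C$, there is a clean run $X$ whose controller events spell that computation, with color $(1,1)$, defect zero, and idle old workers. If the computation ends with counters $v_1,v_2$, these conditions imply that the young worker of counter $j$ has exactly $v_j$ events.

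The base case is Lemma~\ref{lem:clean}(ii). For the next instruction, proceed as follows.
\begin{itemize}
\item For $\mathsf{inc}_j$, add the instruction, reaching color $(1,1)+\unit_j$. Then add a move of the worker of counter $j$ that is now young.
\item For $\mathsf{dec}_j$, we have $v_j\geq1$. Delete the last event of the young worker of counter $j$, reaching color $(1,1)+\unit_j$. Then add the instruction.
\item For $\mathsf{zero}_j$, we have $v_j=0$, so both workers of counter $j$ are idle. Add the instruction.
\end{itemize}
In each case the added steps have guarded target colors, and the final color is $(1,1)$. Then, as long as an old worker has events, delete its last one and add a move of the young worker of the same counter. At the end the old workers are idle.

\emph{Step 2: pumping.} Choose a computation where some $v_j$ is at least the number of reachable markings of $N'$. Reorder $X$ so that the $v_j$ events of the young worker of counter $j$ come last, which is possible by Lemma~\ref{lem:causes}(i). Two of the last $v_j+1$ markings coincide. Cut out the $r\geq1$ firings between them, and let $Y$ be any run with the resulting firing sequence.

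The runs $X$ and $Y$ end in the same marking. So do $X-\beta_k$ and $Y-\beta_k$, because the same transition is undone in both. Views depend only on markings. Hence $Y$ is clean, with color $(1,1)$, idle old workers and defect $r\unit_j$.

\emph{Step 3: undoing the computation.} Among the clean runs with color in $\{0,1\}^2$, idle old workers and defect $r\unit_j$, choose one with the least number $n$ of controller events.

Suppose $n\geq1$. As long as a young worker has events, delete its last one; if a coordinate of the color becomes $2$, add a move of the old worker of that counter. The color is in $\{0,1\}^2$ after each round, and at the end the young workers are idle. The added moves are plain, so they do not lie above the last controller event. This event is therefore maximal, and we delete it. The old workers are now idle. The color is a vector of $\Low$ with at most one coordinate equal to $2$; in that case we add a move of the young worker of that counter. We obtain a run of the same kind with $n-1$ controller events, a contradiction.

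So $n=0$. Delete the worker events one at a time. Since there are no increments, the formula for the defect shows that the color stays $\leq(1,1)$, so each deletion is allowed. We reach a clean run without player events and with color $(1,1)-r\unit_j$. This contradicts Lemma~\ref{lem:clean}(ii).
\end{proof}

\end{document}
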